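\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\dt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stability and convergence of high-order local time stepping\\ for central and upwind DG schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multirate Adams--Bashforth schemes advance each cell of a graded mesh with its own time step. They are widely used with discontinuous Galerkin (DG) methods, but at high order their stability under a local CFL condition has rested on numerical evidence. This paper proves their stability and convergence for linear hyperbolic systems. The constants do not depend on the number of time-step levels, and the steps need not be nested or commensurate. First, the cellwise schemes of orders $3,7,11,\dots$ are stable for every local semi-bounded spatial operator, including skew-symmetric ones. Second, for central and upwind DG methods of degree $k$, every scheme of order at least $2k+2$ is stable, however the terms of the operator are assigned to time grids. This includes exactly conservative schemes and variable steps. The second result uses the dual damping structure of central DG methods: the operator is a nilpotent local derivative plus a term driven by the difference of overlapping solutions, and this difference is what the method dissipates. Stability is measured in a graph norm. It yields the $L^2$ error $O(h^{k+1/2})$ for every $k\ge1$ on arbitrarily graded shape-regular simplicial meshes.
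\end{abstract}

\noindent\textbf{Key words.} Local time stepping, multirate Adams--Bashforth method, central discontinuous Galerkin method, stability, error analysis

\noindent\textbf{MSC codes.} 65M60, 65M12, 65M15, 65L06

\section{Introduction}

Discontinuous Galerkin (DG) methods and the central DG (CDG) methods of Liu, Shu, Tadmor and Zhang \cite{LSTZ07,LSTZ08} have block-diagonal mass matrices, so they are usually advanced explicitly. On a locally refined mesh, however, the smallest cell dictates the step for all the others.

Local time stepping removes this restriction. A simple high-order form of it is the multirate Adams--Bashforth (AB) method, which goes back to Gear and Wells \cite{GW}. Each cell extrapolates its own past right-hand sides and supplies intermediate values to its neighbors. Schemes of this kind are used in electromagnetics \cite{GSWC}, for damped waves \cite{GM}, and in conservative form \cite{SC,TT}. The basic question is whether they are stable and convergent when each step is restricted only by the size of its own cell. The ODE theory does not answer it, since its constants grow exponentially with the norm of the spatial operator.

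Rigorous results follow two main lines. The first concerns low order in time. It includes monotone schemes \cite{OS}, one-dimensional interface problems \cite{Berger,JR}, second-order conservative multirate schemes \cite{SC}, and the two-level leapfrog-based methods of \cite{DG}, whose convergence theory was developed in \cite{GMS18,GMS21,CH,HS}. The second line replaces the method of lines by a causal space-time mesh. It reaches arbitrary order by solving a local system in each tent \cite{FR}, while explicit time stepping inside tents has a stability theory with additional restrictions \cite{GS}. For high-order method-of-lines schemes, whether based on AB \cite{GM} or on Runge--Kutta formulas \cite{GMM}, the local CFL condition has been checked by computing spectra. We know of no general proof at order three or higher, even for two levels.

Related to our work is the analysis of oscillation-eliminating CDG schemes by Peng, Wu and Yuan \cite{PWY}; see \cite{PWX} for later work on fully discrete CDG schemes. They read the CDG dissipation as a damping of the difference between two overlapping solutions. They derive fully discrete stability from two properties of the spatial operator, approximate skew-symmetry and weak boundedness, by transferring temporal differences as in \cite{XZSW}. They then treat their scheme as a linear one with a solution-dependent source. We use their reading of the dissipation in Case II below. Local time stepping, which \cite{PWY} does not consider, can also be written with a source, namely the extrapolation error. Its sampling can turn fast oscillations into slow ones, which obstructs the usual $L^2$ energy argument. We smooth it by a causal change of unknown and estimate the energy of a time derivative instead. The contributions are as follows.

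\begin{itemize}
\item We prove that the cellwise multirate AB method of order $r\equiv3\pmod4$ is stable under a local CFL condition for every local semi-bounded operator (Theorem~\ref{thm:stab}, Case I). No spatial dissipation is needed.

\item We show that dual damping stabilizes every splitting of sufficiently high order (Theorem~\ref{thm:stab}, Case II). This covers conservative schemes in which each face has its own time grid, and steps that vary in time.

\item We prove fully discrete error estimates of order $k+\frac12$ for CDG and upwind DG methods on graded simplicial meshes (Theorem~\ref{thm:err}). This is the classical order of the semi-discrete method on general meshes \cite{JP}. The constants do not depend on the ratio of the largest to the smallest cell.
\end{itemize}

Section~\ref{sec:method} defines the schemes, and Section~\ref{sec:theory} contains the theorems and their proofs. Section~\ref{sec:ex} gives examples. Section~\ref{sec:concl} summarizes the results and their limits.

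\section{Multirate CDG and DG methods}\label{sec:method}

Our model problem is
\begin{equation}\label{eq:pde}
\dt U+\sum_{j=1}^dA_j\partial_jU=0
\end{equation}
on a $d$-dimensional torus, with constant symmetric matrices $A_j$. We write $A_n=\sum_jn_jA_j$. The stability theorem will apply to more general operators.

\subsection{Semi-discrete formulations}

Let $\cT^C$ be a conforming shape-regular simplicial mesh. It need not be quasi-uniform. We write $h_K$ for the diameter of a cell $K$ and assume $h=\max_Kh_K\le1$. The polynomial degree is $k\ge1$.

\subsubsection*{Central DG}
Split each simplex at its barycenter into $d+1$ subsimplices $S$. The two subsimplices adjacent to a face of $\cT^C$ form a cell of the dual mesh $\cT^D$. Let $V$ consist of pairs $v=(v^C,v^D)$ of piecewise $\mathbb P^k$ functions on the two meshes, with the $L^2\times L^2$ inner product. Put
\[
a_K(v,\varphi)=\int_K\sum_jA_jv\cdot\partial_j\varphi-\int_{\partial K}A_nv\cdot\varphi .
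\]
For a fixed $\mu>0$, define $L:V\to V$ by
\begin{equation}\label{eq:cdg}
\ip{Lv}{\varphi}=\sum_{K\in\cT^C}a_K(v^D,\varphi^C)+\sum_{K\in\cT^D}a_K(v^C,\varphi^D)
-\sum_S\frac{\mu}{h_S}\int_S(v^C-v^D)\cdot(\varphi^C-\varphi^D).
\end{equation}
This is the usual CDG operator, with a local relaxation time $h_S/\mu$. The word ``cell'' refers to cells of both meshes.

\subsubsection*{Upwind DG}
Here $V$ consists of piecewise $\mathbb P^k$ functions on $\cT^C$, and
\begin{equation}\label{eq:dg}
\ip{Lv}{\varphi}=\sum_K\int_K\sum_jA_jv\cdot\partial_j\varphi
+\sum_\Gamma\int_\Gamma\Big(A_n\{v\}-\tfrac12|A_n|[v]\Big)\cdot[\varphi].
\end{equation}
On a face $\Gamma$, the symbol $\{\cdot\}$ is the average and $[\cdot]$ is the jump in the direction of $n$.

In both cases $V=\bigoplus_KV_K$ is an orthogonal sum over cells, and the semi-discrete scheme is $u'=Lu$. We write $v_K$ for the component of $v$ in $V_K$.

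\subsection{Fully discrete multirate schemes}\label{sec:fully}

Split the operator into local terms, $L=\sum_\alpha L_\alpha$, and give each term its own increasing sequence of nodes $t_{\alpha,n}$, $n\in\mathbb Z$. For $t_{\alpha,n}\le t<t_{\alpha,n+1}$, let $(\cE_\alpha y)(t)$ be the value at $t$ of the polynomial of degree less than $r$ that interpolates $y$ at $t_{\alpha,n},\dots,t_{\alpha,n-r+1}$. The multirate AB scheme of order $r$ is
\begin{equation}\label{eq:scheme}
u'(t)=\sum_\alpha\cE_\alpha(L_\alpha u)(t),\qquad t>0,
\end{equation}
where $u$ is continuous and is prescribed on a short interval before $t=0$. The scheme is explicit. One evaluation of $L_\alpha u$ at a node fixes the contribution of that term up to its next node. Two splittings are of particular interest.

\emph{Cellwise splitting.} There is one term per cell, namely $v\mapsto(Lv)_K$. Each cell then takes ordinary AB steps, and its neighbors read its integrated AB polynomial, as in \cite{GW,GSWC}.

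\emph{Conservative splitting.} There is one term for each volume integral, each damping integral and each face in \eqref{eq:cdg} or \eqref{eq:dg}. A face term includes the contributions to both adjacent cells, so both receive the same extrapolated flux. Every term vanishes when tested with a constant, and the total mass is exactly conserved.

Introducing the residual operator
\begin{equation}\label{eq:rho}
\rho[y]=\sum_\alpha(\cE_\alpha-I)L_\alpha y,
\end{equation}
we can write \eqref{eq:scheme} as the semi-discrete scheme with a source: $u'=Lu+\rho[u]$.

\section{Theoretical analysis}\label{sec:theory}

We first isolate the properties of the spatial operator that are needed. We then state the stability and error theorems and reduce both to one estimate for $\rho$, which is proved last.

\subsection{Properties of the spatial discretizations}

Let $V=\bigoplus_KV_K$ be any finite orthogonal sum of finite-dimensional real Hilbert spaces. Each cell has a nominal step $\tau_K>0$. We put $\tau=\max_K\tau_K$ and define the diagonal operator $(\bt v)_K=\tau_Kv_K$.

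\begin{assumption}\label{ass}
There are constants $\kappa\ge1$, $0<\lambda\le1$ and $0\le\gamma\le1/\tau$, and a symmetric, reflexive neighbor relation, with the following properties.
\begin{enumerate}
\item[(A1)] \emph{Locality.} Each cell has at most $\kappa$ neighbors, and $\tau_K\le\kappa\tau_{K'}$ for neighbors $K,K'$. Each term $\alpha$ is attached to a cell, with at most $\kappa$ terms per cell. A term attached to $K$ reads from and writes to neighbors of $K$ only, and its steps lie in $[\tau_K/\kappa,\tau_K]$.
\item[(A2)] \emph{Local weak boundedness.} If $\alpha$ is attached to $K$, then $\|L_\alpha\|\le\lambda/\tau_K$.
\item[(A3)] \emph{Semi-boundedness.} $\cD(v):=\gamma\|v\|^2-\ip{Lv}{v}\ge0$ for all $v\in V$.
\end{enumerate}
\end{assumption}

Thus $\lambda$ is a local CFL number. We say that $L$ has \emph{dual damping of order $m$} if there is a block-diagonal operator $N=\bigoplus_KN_K$ such that
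\begin{equation}\label{eq:dual}
N^m=0,\qquad \|N_K\|\le\lambda/\tau_K,\qquad \|\bt^{1/2}(L-N)v\|^2\le\cD(v)\quad\forall v\in V.
\end{equation}
We write $\|f\|_*$ for the least $M\in[0,\infty]$ such that $|\ip fv|\le M\cD(v)^{1/2}$ for all $v$.

For the operators \eqref{eq:cdg} and \eqref{eq:dg}, two cells are neighbors if their closures meet. A cellwise term is attached to its own cell, and any other term to one of the cells it involves. We fix $\kappa_0\ge1$ and require
\begin{equation}\label{eq:cfl}
\nu h_K/\kappa_0\le\tau_K\le\nu h_K,
\end{equation}
with the steps of a term attached to $K$ lying in $[\tau_K/\kappa_0,\tau_K]$.

\begin{lemma}\label{lem:structure}
For small $\nu$, the CDG and upwind DG operators, with either splitting of Section~\ref{sec:fully}, satisfy Assumption~\ref{ass} with $\gamma=0$ and $\lambda=C\nu$. They also have dual damping of order $k+1$. The constants $C$ and $\kappa$ and the bound on $\nu$ depend only on $d$, $k$, $\mu$, $\kappa_0$, the $A_j$ and the shape regularity.
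\end{lemma}

\begin{proof}
Properties (A1) and (A2) follow from shape regularity and inverse inequalities. Let $N=-\sum_jA_j\partial_j$, applied in each cell. It lowers the polynomial degree, so $N^{k+1}=0$. Also $\|N_K\|\le C/h_K$.

For CDG we argue as in \cite{LSTZ08,PWY}. The boundary of a subsimplex consists of one primal face and $d$ dual faces. With $\varphi=v$, the first two sums in \eqref{eq:cdg} therefore add up to
\[
\sum_S\Big(\int_S\sum_j\partial_j(v^C\cdot A_jv^D)-\int_{\partial S}v^C\cdot A_nv^D\Big)=0.
\]
Hence $\cD(v)=\mu\sum_Sh_S^{-1}\|v^C-v^D\|_{L^2(S)}^2$. For a primal cell $K$, integration by parts gives $a_K(v^C,\varphi^C)=\ip{(Nv)_K}{\varphi_K}$. So $((L-N)v)_K$ is determined by $a_K(v^D-v^C,\varphi^C)$ and the damping term. Inverse inequalities on the subsimplices give
\[
\|((L-N)v)_K\|\le Ch_K^{-1}\|v^C-v^D\|_{L^2(K)}.
\]
The same holds for dual cells.

For upwind DG, integration by parts gives $\cD(v)=\frac12\sum_\Gamma\int_\Gamma|A_n|[v]\cdot[v]$ and
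\[
\ip{(L-N)v}{\varphi}=-\sum_\Gamma\int_\Gamma\Big(A_n[v]\cdot\{\varphi\}+\tfrac12|A_n|[v]\cdot[\varphi]\Big).
\]
In both cases $\sum_Kh_K\|((L-N)v)_K\|^2\le C\cD(v)$. This implies \eqref{eq:dual} when $C\nu\le1$.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $U$ be a smooth solution of \eqref{eq:pde}, let $w\in V$ be its cellwise $L^2$ projection, and put $f=Lw-w'$. For each $j\ge0$, on bounded time intervals,
\[
\|\dt^jf\|_*\le Ch^{k+1/2},\qquad \|\dt^jf_K\|\le Ch_K^k|K|^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\dt^jU$ also solves \eqref{eq:pde}, it suffices to take $j=0$. Put $\eta=w-U$, so that $|\eta|\le Ch_K^{k+1}$ on $K$. By consistency, $\ip f\varphi$ is the right-hand side of \eqref{eq:cdg} or \eqref{eq:dg} with $v=\eta$.

For upwind DG, the volume integrals vanish by orthogonality, and the face integrals give both bounds.

For CDG, we have $\sum_{K\in\cT^C}a_K(\eta^D,\varphi^D)=0$, with derivatives taken piecewise. Indeed, the volume integrals vanish by orthogonality on dual cells, and the face integrals cancel in pairs. We may thus replace $\varphi^C$ by $\varphi^C-\varphi^D$ in the first sum of \eqref{eq:cdg}. Treating the second sum in the same way gives
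\[
|\ip f\varphi|\le C\sum_Sh_S^k|S|^{1/2}\|\varphi^C-\varphi^D\|_{L^2(S)},
\]
and both bounds follow.
\end{proof}

\subsection{Stability of the multirate schemes}

We consider two cases. In each, $m\ge2$ is an integer.
\begin{description}
\item[Case I.] The splitting is cellwise, and cell $K$ uses the constant step $\tau_K$, with an arbitrary offset. The order is $r=2m-1$ with $m$ even, that is, $r\equiv3\pmod4$.
\item[Case II.] The operator has dual damping of order $m$, and $r\ge2m$. The splitting and the time grids are arbitrary, subject to Assumption~\ref{ass}.
\end{description}
The starting values of $u_K$ used by the scheme lie in the time interval $[-r\kappa\tau_K,0]$. Accordingly we set
\[
H_K(y)=\max_{-r\kappa\tau_K\le t\le0}\|y_K(t)\|.
\]

\begin{theorem}\label{thm:stab}
There are constants $\lambda_0>0$ and $C$, depending only on $r$ and $\kappa$, with the following property. Suppose that Assumption~\ref{ass} holds with $\lambda\le\lambda_0$, and that Case I or Case II applies. Let $u$ solve \eqref{eq:scheme}. For any $u^0\in V$, put $p(t)=\sum_{j<m}t^jL^ju^0/j!$. Then, for all $t\ge0$,
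\begin{equation}\label{eq:stab}
\|u(t)-e^{tL}u^0\|\le Ce^{C\gamma t}(t+\tau)^{\frac12}\tau^{m-\frac12}
\Big(\|L^mu^0\|^2+\sum_K\tau_K^{-2m}H_K(u-p)^2\Big)^{\frac12}.
\end{equation}
\end{theorem}

In particular, if $\gamma=0$ and the scheme is started from $p$, then
\[
\|u(t)\|\le\|u^0\|+C(t+\tau)^{\frac12}\tau^{m-\frac12}\|L^mu^0\|.
\]
Neither the smallest step nor the number of levels appears. Estimate \eqref{eq:stab} has the form of the Brenner--Thom\'ee estimate \cite{BT} for a stable single-rate method of order $2m-1$ with data in the domain of $L^m$.

\begin{corollary}\label{cor:spec}
In the setting of Theorem~\ref{thm:stab}, let $\gamma=0$ and let all time grids have a common period. Then the amplification matrix over one period is power bounded.
\end{corollary}

\begin{proof}
With $u^0=0$, estimate \eqref{eq:stab} shows that every solution is $O(t^{1/2})$ as $t\to\infty$. This excludes eigenvalues outside the closed unit disc and nontrivial Jordan blocks on the unit circle.
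\end{proof}

\subsection{Error estimates of the fully discrete schemes}

\begin{theorem}\label{thm:err}
Consider the CDG or upwind DG method of degree $k\ge1$, advanced by \eqref{eq:scheme} under the local CFL condition \eqref{eq:cfl}. Assume one of the following:
\begin{enumerate}
\item[(i)] Case I holds with $r\le2k+1$;
\item[(ii)] $r\ge2k+2$, and the splitting is cellwise or conservative.
\end{enumerate}
Let $U$ be a smooth solution of \eqref{eq:pde} with cellwise $L^2$ projection $w$, and suppose that $H_K(u-w)\le C_0h_K^{k+1}|K|^{1/2}$ for all $K$. There is $\nu_0>0$ such that, for each fixed $\nu\le\nu_0$,
\begin{equation}\label{eq:err}
\max_{0\le t\le T}\|u(t)-U(t)\|\le C\big(h^{k+\frac12}+h^r\big).
\end{equation}
The constants $\nu_0$ and $C$ depend on the mesh only through its shape regularity. For CDG, the estimate holds for both components of $u$.
\end{theorem}

The starting condition is met by projecting the Taylor polynomial of degree $k$ of $U$ at $t=0$, which is computed from the initial data and \eqref{eq:pde}. For every $k\ge1$ there is $r\equiv3\pmod4$ with $k+1\le r\le2k+1$. Hence both alternatives reach order $k+\frac12$.

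The two theorems are proved in the following steps.
\begin{description}
\item[Step 1:] We reduce both theorems to the residual estimate \eqref{eq:key} below.
\item[Step 2:] We smooth the residual in time by a causal change of unknown.
\item[Step 3:] We write the energy identity for the $m$th time derivative, and transfer $m$ derivatives from the residual to the solution.
\item[Step 4:] We control the resulting term by the dissipation of the AB formula in Case I, and by dual damping in Case II.
\end{description}

\begin{proposition}\label{prop:key}
Suppose that Assumption~\ref{ass} holds with $\lambda\le\lambda_0(r,\kappa)$, and that Case I or Case II applies. Let $f$ be smooth in time, let $g$ be locally square integrable, and let $e$ be a continuous solution of
\begin{equation}\label{eq:source}
e'=Le+\rho[e]+g+f,\qquad t>0.
\end{equation}
Define
\begin{align*}
\mathcal I^2&=\sum_K\tau_K^{-2m}\Big(H_K(e)^2+\sum_{j=0}^{2m}\tau_K^{2j+2}\max_{-\tau_K\le t\le0}\|\dt^jf_K\|^2\Big),\\
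\mathcal S^2&=\int_0^T\Big(\|\bt^{\frac12-m}g\|^2+\|\dt^mf\|_*^2+\sum_{j=m}^{2m}\|\bt^{j+\frac12-m}\dt^jf\|^2\Big)dt.
\end{align*}
Then, with $C=C(r,\kappa)$,
\begin{equation}\label{eq:key}
\Big(\int_0^T\|\bt^{\frac12-m}\rho[e]\|^2dt\Big)^{\frac12}\le Ce^{C\gamma T}(\mathcal I+\mathcal S).
\end{equation}
\end{proposition}

By the Cauchy--Schwarz inequality, \eqref{eq:key} implies
\begin{equation}\label{eq:keyL1}
\int_0^T\|\rho[e]\|\,dt\le Ce^{C\gamma T}T^{\frac12}\tau^{m-\frac12}(\mathcal I+\mathcal S).
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:stab}}

The degree of $p$ is less than $r$, so $\rho[p]=0$. Hence $e=u-p$ solves \eqref{eq:source} with
\[
g=0,\qquad f=Lp-p'=\frac{t^{m-1}}{(m-1)!}L^mu^0.
\]
Then $\mathcal S=0$, and $\mathcal I$ is bounded by a constant times the last factor in \eqref{eq:stab}. Since $\rho[u]=\rho[e]$, Duhamel's formula and (A3) give
\[
\|u(t)-e^{tL}u^0\|\le e^{\gamma t}\Big(\|u(0)-u^0\|+\int_0^t\|\rho[e]\|\,ds\Big).
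\]
The first term in parentheses is at most $\tau^m\mathcal I$, and \eqref{eq:keyL1} bounds the second. \qed

\subsection*{Proof of Theorem~\ref{thm:err}}

By Lemma~\ref{lem:structure}, Proposition~\ref{prop:key} applies for small $\nu$, with $\gamma=0$. We take $m=(r+1)/2$ in (i) and $m=k+1$ in (ii). In both cases $m\le k+1$. The error $e=u-w$ solves \eqref{eq:source} with $g=\rho[w]$ and $f=Lw-w'$.

We claim that
\begin{equation}\label{eq:trunc}
\|g_K(t)\|\le Ch_K^{2m-1}|K|^{1/2}.
\end{equation}
In (i), we have $g_K=(\cE_K-I)(w_K'+f_K)$. The $r$th time derivative of $w_K'+f_K$ is $O(|K|^{1/2})$ by Lemma~\ref{lem:cons}, and $r=2m-1$. In (ii), $\cE_\alpha$ reproduces polynomials of degree less than $2m$, and $\|L_\alpha\dt^{2m}w\|\le Ch_K^{-1}|K|^{1/2}$ for terms near $K$. In either case \eqref{eq:trunc} follows from Taylor's formula.

Lemma~\ref{lem:cons}, the starting condition and $m\le k+1$ now give
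\[
\mathcal I^2\le C\sum_Kh_K^{2k+2-2m}|K|\le Ch^{2k+2-2m},\qquad
\mathcal S^2\le C\big(h^{2m-1}+h^{2k+1}\big).
\]
By \eqref{eq:keyL1} and \eqref{eq:trunc},
\[
\int_0^T\|\rho[e]+g\|\,dt\le C\big(h^{k+\frac12}+h^{2m-1}\big).
\]
Testing \eqref{eq:source} with $e$ and using $\ip fe\le\cD(e)+\frac14\|f\|_*^2$, we obtain
\[
\max_{[0,T]}\|e\|\le C\Big(\|e(0)\|+\Big(\int_0^T\|f\|_*^2dt\Big)^{\frac12}+\int_0^T\|\rho[e]+g\|\,dt\Big)
\le C\big(h^{k+\frac12}+h^{2m-1}\big).
\]
Here $2m-1$ equals $r$ in (i) and $2k+1$ in (ii). Since $\|w-U\|\le Ch^{k+1}$, this proves \eqref{eq:err}. \qed

\subsection{Proof of the residual estimate \eqref{eq:key}}

In this subsection, the constants $C$ and those implied by $\lesssim$ depend only on $r$ and $\kappa$.

\subsubsection*{Preliminaries}

For $T\in\mathbb R$ and a $V$-valued function $y$ that vanishes for large negative times, put
\[
\|y\|_a^2=\int_{-\infty}^T\|\bt^ay\|^2dt,\qquad |y|_j=\|\dt^jy\|_{j+\frac12-m}.
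\]
All time integrals without limits run over $(-\infty,T)$. By (A1), (A2) and the Schur test, for each of the finitely many exponents $a$ used below,
\begin{equation}\label{eq:weak}
\|\bt^{a+1}Lv\|\lesssim\lambda\|\bt^av\|,\qquad\text{and hence}\qquad |Ly|_{j+1}\lesssim\lambda|y'|_j.
\end{equation}
The one-dimensional trace inequality, scaled by $\tau_K$ in each cell, gives
\begin{equation}\label{eq:trace}
\|\bt^{j+1-m}\dt^jy(T)\|\lesssim|y|_j+|y|_{j+1}.
\end{equation}

\begin{lemma}\label{lem:extrap}
For $1\le j\le r$ and $y\in H^j_{\rm loc}$, we have $|\rho[y]|_0\lesssim\lambda|y'|_{j-1}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be attached to $K$. The nodes used at time $t$ lie in $[t-r\tau_K,t]$, and the Lagrange weights are bounded in terms of $r$ and $\kappa$. Subtract from $y$ its Taylor polynomial of degree $j-1$ at $t$, which $\cE_\alpha$ reproduces. This gives
\[
\|(\cE_\alpha-I)L_\alpha y(t)\|\lesssim\lambda\tau_K^{j-2}\sum_{K'}\int_{t-r\tau_K}^t\|\dt^jy_{K'}\|\,ds,
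\]
where $K'$ runs over the neighbors of $K$. Apply Young's convolution inequality and sum over $\alpha$.
\end{proof}

We now extend \eqref{eq:source} to the whole line. Replace the starting values by
\[
e_K(t)=(1+t/\tau_K)_+\,e_K(0),\qquad t\le0.
\]
Replace $f_K$ by $\chi(t/\tau_K)f_K$, where $\chi$ is a fixed smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Finally, redefine $g$ so that \eqref{eq:source} holds on $\mathbb R$.

The new $g_K$ differs from the old one, extended by zero, only for $|t|\le C\tau_K$. There the difference is at most
\[
C\tau_K^{-1}\sum_{K'}H_{K'}(e)+C\max_{-\tau_K\le t\le0}\|f_K\|,
\]
where $K'$ is within two neighbor steps of $K$, and $e$ and $f$ are the original functions. The change in $\rho[e]$ for $t>0$ obeys the same bound on the same interval. Both changes thus have $|\cdot|_0$ norm $\lesssim\mathcal I$. For the new functions, define
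\[
R=\rho[e]+g,\quad Y=|R|_0,\quad G=|g|_0,\quad
F=\Big(\int_0^{\max(T,0)}\|\dt^mf\|_*^2dt\Big)^{\frac12}+\sum_{j=m}^{2m}|f|_j.
\]
By the Leibniz rule, $G+F\lesssim\mathcal I+\mathcal S$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
Y\lesssim e^{C\gamma T}(G+F),\qquad T\ge0.
\end{equation}

\subsubsection*{Smoothing the residual}

Choose a smooth kernel $\theta=\mathbf 1_{[0,1]}*\theta_0$, with $\theta_0\in C_c^\infty(0,1)$, such that
\[
\int_{\mathbb R}\theta\,dt=1,\qquad\int_{\mathbb R}t^j\theta\,dt=0\quad(1\le j<2m).
\]
This is a triangular system for the moments of $\theta_0$, so it is solvable. Because of the factor $\mathbf 1_{[0,1]}$, convolution with $\theta$ maps a $1$-periodic function to its mean.

Let $\psi$ be the $2m$-fold primitive of $\delta_0-\theta$ that vanishes for $t<0$. The moment conditions show that $\psi$ is supported in $[0,2]$. Put $\theta_K=\tau_K^{-1}\theta(\cdot/\tau_K)$, define $\psi_K$ likewise, and write $(\theta*R)_K=\theta_K*R_K$. Set
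\[
\zeta_K=\tau_K^{2m}\,\psi_K*R_K,\qquad z=\sum_{j=0}^{2m-1}L^j\dt^{2m-1-j}\zeta,\qquad \tilde e=e-z.
\]
This correction is used only in the analysis. It is similar in spirit to the processing of Runge--Kutta methods \cite{Butcher}.

\begin{lemma}\label{lem:smooth}
The function $\tilde e$ belongs to $H^{2m+1}_{\rm loc}$, and $\tilde e_K$ vanishes for $t\le-C\tau_K$. It solves
\begin{equation}\label{eq:smooth}
\tilde e'=L\tilde e+\sigma+f,\qquad \sigma=\theta*R+L^{2m}\zeta .
\end{equation}
For $0\le j\le2m$,
\begin{equation}\label{eq:sigma}
|\theta*R|_j\lesssim Y,\qquad |L^{2m}\zeta|_j\lesssim\lambda Y,\qquad |\rho[z]|_0\lesssim\lambda Y.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dt^{2m}\zeta=R-\theta*R$, and the sum defining $z$ telescopes:
\[
z'-Lz=\dt^{2m}\zeta-L^{2m}\zeta=R-\sigma .
\]
Subtracting this from $e'-Le=R+f$ gives \eqref{eq:smooth}.

The kernels are supported in $t\ge0$, so Young's inequality applies on $(-\infty,T)$. It gives the first bound in \eqref{eq:sigma} and
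\[
\|\dt^j\zeta\|_{\frac12-3m+j}\lesssim Y,\qquad 0\le j\le2m.
\]
Together with \eqref{eq:weak}, this yields the second bound and $|z'|_0\lesssim Y$. Lemma~\ref{lem:extrap} with $j=1$ then gives the third.

Since $\sigma+f\in H^{2m}_{\rm loc}$, equation \eqref{eq:smooth} gives the regularity. The statement on supports holds because all operations are causal and reach a bounded number of neighbor layers.
\end{proof}

\subsubsection*{The energy inequality}

Put $v=\dt^m\tilde e$ and
\[
X=\|\dt^mv\|_{m-\frac12}=|\tilde e'|_{2m-1},\qquad
Z=F+\sum_{j=1}^{2m}|\sigma|_j,\qquad
\Delta^2=\int\cD(v)\,dt .
\]
Note that $Z$ involves derivatives of $\sigma$, but not $\sigma$ itself.

\begin{lemma}\label{lem:energy}
For every $T\in\mathbb R$,
\begin{equation}\label{eq:energy}
\tfrac14\|v(T)\|^2+\tfrac12\Delta^2\le\gamma\!\int\!\|v\|^2dt+(-1)^m\!\int\!\ip{\sigma}{\dt^mv}\,dt
+CFX+C(\lambda Y+Z)(Y+Z).
\end{equation}
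\end{lemma}

\begin{proof}
Differentiating \eqref{eq:smooth} gives $v'=Lv+\dt^m(\sigma+f)$. Therefore
\[
\tfrac12\|v(T)\|^2+\Delta^2=\gamma\int\|v\|^2dt+\int\ip{\dt^mf}{v}\,dt+\int\ip{\dt^m\sigma}{v}\,dt .
\]
Positive times contribute at most $\frac12\Delta^2+\frac12F^2$ to the term with $f$. For negative times, recall that $v_K$ vanishes for $t\le-C\tau_K$. Applying Poincar\'e's inequality $m$ times gives
\[
\sum_K\tau_K^{-1}\int_{-\infty}^{\min(T,0)}\|v_K\|^2dt\lesssim X^2.
\]
So negative times contribute at most $C|f|_mX\le CFX$.

In the last term we integrate by parts:
\[
\int\ip{\dt^m\sigma}{v}\,dt=(-1)^m\int\ip{\sigma}{\dt^mv}\,dt+\sum_{j=0}^{m-1}(-1)^j\ip{\dt^{m-1-j}\sigma(T)}{\dt^jv(T)}.
\]
For $1\le j\le m-1$, we have $\dt^jv=L\dt^{j-1}v+\dt^{m+j-1}(\sigma+f)$. By \eqref{eq:weak}, \eqref{eq:trace} and induction on $j$,
\[
\|\bt^j\dt^jv(T)\|\lesssim\lambda\|v(T)\|+Z,\qquad 1\le j\le m-1.
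\]
By \eqref{eq:trace} and \eqref{eq:sigma}, the norm $\|\bt^{-j}\dt^{m-1-j}\sigma(T)\|$ is $\lesssim Z$ for $j\le m-2$, and $\lesssim Y+Z$ for $j=m-1$. Since $m\ge2$, the boundary terms are at most
\[
CZ\|v(T)\|+C(Y+Z)\big(\lambda\|v(T)\|+Z\big).
\]
Young's inequality gives \eqref{eq:energy}.
\end{proof}

We now show that, in both cases and for small $\lambda$,
\begin{equation}\label{eq:gronwall}
\|v(T)\|^2+Y^2\lesssim\gamma\int\|v\|^2dt+(G+F)^2\qquad\text{for every }T.
\end{equation}

\subsubsection*{Case I: dissipation from the AB formula}

Here $r=2m-1$. Put
\[
b=\bt^r\dt^rL\tilde e,\qquad B=|b|_0,\qquad \varepsilon=\lambda(X+Y)+G+F.
\]
By \eqref{eq:weak}, the function $b$ varies slowly on the scale of the local step:
\begin{equation}\label{eq:slow}
|b|_1=|L\tilde e|_{r+1}\lesssim\lambda X.
\end{equation}

Define a $\tau_K$-periodic function $c_K$ by
\[
c_K(t_{K,n}+s\tau_K)=\frac{s(s+1)\cdots(s+r-1)}{r!},\qquad 0\le s<1.
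\]
Its mean $\bar c$ is positive and depends only on $r$. The interpolation error formula gives $(\cE_K-I)y=-c_K\tau_K^r\dt^ry$ for every polynomial $y$ of degree at most $r$. Apply this to the Taylor polynomial of degree $r$ of $(L\tilde e)_K$ at time $t$. Estimating the Taylor remainder yields
\[
\|\rho[\tilde e]_K(t)+c_K(t)b_K(t)\|\lesssim\int_{t-r\tau_K}^t\|b_K'\|\,ds .
\]
Since $R=\rho[\tilde e]+\rho[z]+g$, it follows from \eqref{eq:sigma} and \eqref{eq:slow} that
\begin{equation}\label{eq:Rsplit}
R_K=-c_Kb_K+\widehat R_K,\qquad |\widehat R|_0\lesssim\varepsilon .
\end{equation}

Next we use $\theta_K*c_K=\bar c$. It implies
\[
\theta_K*(c_Kb_K)(t)-\bar c\,b_K(t)=\int_{\mathbb R}\theta_K(t-s)\,c_K(s)\big(b_K(s)-b_K(t)\big)\,ds .
\]
For $j\ge1$ we have $\theta_K^{(j)}*c_K=0$. Hence $\dt^j(\theta_K*(c_Kb_K))$ is given by the same integral, with $\theta_K^{(j)}$ in place of $\theta_K$. After multiplication by $\tau_K^j$, each of these integrals is $\lesssim\int_{t-2\tau_K}^t\|b_K'\|\,ds$. Also $|\theta*\widehat R|_j\lesssim|\widehat R|_0$. With \eqref{eq:sigma}, \eqref{eq:slow} and \eqref{eq:Rsplit}, we conclude that
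\begin{equation}\label{eq:sigmaI}
|\sigma+\bar c\,b|_0+Z\lesssim\varepsilon .
\end{equation}
Differentiating \eqref{eq:smooth} $r$ times, and noting that $m\le r\le2m$, we also get
\begin{equation}\label{eq:vI}
|\bt^r\dt^mv-b|_0=|\sigma+f|_r\le Z\lesssim\varepsilon .
\end{equation}

Now $X=|\bt^r\dt^mv|_0$, so \eqref{eq:Rsplit} and \eqref{eq:vI} give $X+Y\lesssim B+\varepsilon$. For small $\lambda$, this implies
\[
X+Y\lesssim B+G+F,\qquad \varepsilon\lesssim\lambda B+G+F .
\]
Since $r=2m-1$, estimates \eqref{eq:sigmaI} and \eqref{eq:vI} yield
\[
\int\ip{\sigma}{\dt^mv}\,dt=\int\ip{\bt^{\frac12-m}\sigma}{\bt^{\frac12-m}\bt^r\dt^mv}\,dt
\le-\bar cB^2+C\varepsilon(B+\varepsilon).
\]
As $m$ is even, \eqref{eq:energy} becomes
\[
\tfrac14\|v(T)\|^2+\bar cB^2\le\gamma\int\|v\|^2dt+C(\lambda B+G+F)(B+G+F).
\]
For small $\lambda$, Young's inequality and $Y\lesssim B+G+F$ give \eqref{eq:gronwall}.

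\subsubsection*{Case II: dissipation from dual damping}

Since $r\ge2m$, Lemma~\ref{lem:extrap} with $j=2m$ gives $|\rho[\tilde e]|_0\lesssim\lambda X$. By \eqref{eq:sigma}, we then have $Y\lesssim\lambda X+\lambda Y+G$. For small $\lambda$,
\begin{equation}\label{eq:YII}
Y\lesssim\lambda X+G,\qquad |\sigma|_0+Z\lesssim\lambda X+G+F .
\end{equation}

It remains to bound $X$ by the dissipation. As in the treatment of low polynomial degrees in \cite{XZSW}, we use the nilpotency of the local derivative. Write
\[
v'=Nv+\xi,\qquad \xi=(L-N)v+\dt^m(\sigma+f).
\]
Because $N^m=0$, repeated differentiation gives
\[
\dt^mv=\sum_{i=0}^{m-1}N^{m-1-i}\dt^i\xi .
\]
On a half-line, the $L^2$ interpolation inequality reads
\[
\tau_K^i\|y^{(i)}\|_{L^2}\lesssim\|y\|_{L^2}+\tau_K^m\|y^{(m)}\|_{L^2},\qquad 0\le i\le m.
\]
Using it in each cell, together with $\tau_K\|N_K\|\le1$, we obtain
\[
X\lesssim\sum_{i=0}^{m-1}\|\dt^i\xi\|_{i+\frac12}\lesssim\|\xi\|_{\frac12}+\|\dt^m\xi\|_{m+\frac12}.
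\]
By \eqref{eq:dual} and \eqref{eq:weak},
\[
\|\xi\|_{\frac12}\le\Delta+|\sigma+f|_m,\qquad
\|\dt^m\xi\|_{m+\frac12}\lesssim\lambda X+|\sigma+f|_{2m}.
\]
Thus $X\lesssim\Delta+\lambda X+Z$. With \eqref{eq:YII} and small $\lambda$, this gives
\[
X\lesssim\Delta+G+F,\qquad Y+|\sigma|_0+Z\lesssim\lambda\Delta+G+F .
\]
Finally, $\big|\int\ip{\sigma}{\dt^mv}\,dt\big|\le|\sigma|_0X$. Hence \eqref{eq:energy} becomes
\[
\tfrac14\|v(T)\|^2+\tfrac12\Delta^2\le\gamma\int\|v\|^2dt+C(\lambda\Delta+G+F)(\Delta+G+F),
\]
and \eqref{eq:gronwall} follows for small $\lambda$.

\subsubsection*{End of the proof}

The function $v$ vanishes for $t\le-C\tau$, and $\gamma\tau\le1$. The quantities $G$ and $F$ are nondecreasing in $T$. Gr\"onwall's inequality applied to \eqref{eq:gronwall} therefore gives \eqref{eq:goal}. Every smallness condition on $\lambda$ involved only $r$ and $\kappa$. This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{thm:stab} and~\ref{thm:err}. \qed

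\section{Examples}\label{sec:ex}

The following examples are consequences of the theorems. No computations are reported.

\begin{example}[third-order scheme]
For $r=3$, we have $m=2$, and Theorem~\ref{thm:err}(i) applies to every $k\ge1$. Thus the cellwise AB3 scheme with upwind DG or CDG has error $O(h^{k+1/2}+h^3)$. The steps may be rounded to powers of two, or simply chosen as $\tau_K=\nu h_K$.
\end{example}

\begin{example}[non-dissipative operators]
Case I uses only Assumption~\ref{ass}. It therefore covers DG with central fluxes, as well as time-independent variable coefficients and boundary conditions whenever the resulting operator is local and semi-bounded. Some restriction on $r$ is necessary in this generality. For $r\equiv1,2\pmod4$, even the single-rate AB formula is unstable for small nonzero imaginary eigenvalues \cite{GFR}.
\end{example}

\begin{example}[conservative schemes]
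Take the conservative splitting with $r=2k+2$, for instance AB4 with piecewise linear elements. The scheme is explicit and exactly conservative, and it converges with order $k+\frac12$. Suppose the mesh has $O(h^{-d})$ cells of size $h$ and is refined toward a point through $J$ dyadic levels, each with $O(1)$ cells. The work per unit time is then $O(h^{-1}(h^{-d}+2^J))$, whereas a global step costs $O(h^{-1}2^J(h^{-d}+J))$. The constant in \eqref{eq:err} does not depend on $J$.
\end{example}

\section{Conclusions}\label{sec:concl}

We have shown that multirate Adams--Bashforth schemes of arbitrarily high order are stable and convergent under a purely local CFL condition, uniformly in the number of levels. The proof treats the extrapolation error as a source in the semi-discrete scheme. For orders $r\equiv3\pmod4$, this source is dissipative to leading order. For general splittings, including conservative ones, it is absorbed by the damping of the difference between overlapping or neighboring solutions.

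The results have limits. They concern linear, time-independent operators. The stability estimate uses a graph norm of the data, and we do not claim a mesh-independent bound from $L^2$ to $L^2$. The threshold $\lambda_0$ is not optimized. The orders $r\equiv0\pmod4$ outside Case II, Runge--Kutta-based local time stepping, and nonlinear systems remain open.

\end{document}
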